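\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\slab}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\emph{\textbf{#1}}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Short proofs of uniqueness and approximation on slabs for Bernoulli percolation with a sublattice of defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider independent bond percolation on $\Z^d$ with density $q$ on the sublattice $\Z^s\times\{0\}^{d-s}$ and density $p$ elsewhere. We give short proofs of the two main theorems of de Lima, Martineau, Sanna and Valesin on this model. Uniqueness of the infinite cluster is obtained from one counting argument, valid for all $p$, $q$ and $s$. The approximation of the critical curve by those of slabs is obtained from H\"older's inequality and a Peierls estimate, with no seeds and no exploration process. The case $s=d$ is a proof of the Grimmett--Marstrand theorem without dynamic renormalization.
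\end{abstract}

{\footnotesize Keywords: Inhomogeneous percolation; Uniqueness; Sprinkling; Peierls argument; Grimmett--Marstrand theorem}

\section{Introduction}\label{sec:intro}

In Bernoulli bond percolation, the edges of a graph are independently declared \term{open} or \term{closed}, and one studies the \term{clusters}, that is, the connected components formed by the open edges. We work on the nearest-neighbor lattice $\Z^d$ and single out the sublattice $H\coloneqq\Z^s\times\{0\}^{d-s}$, where $1\le s\le d$. Under the product measure $P_{p,q}$, an edge is open with probability $q$ if both of its endpoints lie in $H$, and with probability $p$ if not. We write $p_c(d)$ for the critical point of the homogeneous measures $P_{p,p}$.

Newman and Wu~\cite{nw97} studied this model in high dimensions, and Iliev, Janse van Rensburg and Madras~\cite{ijm15} described its phase diagram. De Lima, Martineau, Sanna and Valesin~\cite{lmsv} then extended two classical results to it: the uniqueness of the infinite cluster~\cite{akn87,bk89} and the slab theorem of Grimmett and Marstrand~\cite{gm90}. Our purpose is to give simpler proofs of both extensions.

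Let $o$ be the origin, $B_n\coloneqq\{-n,\ldots,n\}^d$ and $\partial B_n\coloneqq B_n\setminus B_{n-1}$. Paths are self-avoiding, and both $\|\cdot\|$ and $\dist$ are Euclidean. We write $A\leftrightarrow B$ if an open path, possibly with no edges, joins the vertex sets $A$ and $B$, and we add ``in $\Lambda$'' if the path must stay in $\Lambda$. The set of vertices connected to $A$ is $\C(A)$. The event that $A$ meets an infinite cluster is $\{A\leftrightarrow\infty\}$, and $\theta(p,q)\coloneqq P_{p,q}(o\leftrightarrow\infty)$.

\begin{thm}[Uniqueness]\label{thm:uniq}
Let $1\le s\le d$ and $p,q\in[0,1]$. Then $P_{p,q}$-almost every configuration has at most one infinite cluster.
\end{thm}

This is proved in~\cite{lmsv} when $p\ne p_c(d)$ or $s=d-1$, by three separate arguments. These rest on invariant random forests for $p<p_c(d)$, on mass transport for $p>p_c(d)$, and on the half-space theorem of Barsky, Grimmett and Newman~\cite{bgn91} for $p=p_c(d)$. We need none of these tools, and the remaining case $p=p_c(d)$, $s<d-1$ requires no extra work. The obstacle to the Burton--Keane argument is that the boundary of a box is not small compared with its intersection with $H$. We therefore let a sparse random subset of $H$ play the role of the boundary.

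For the second result, let $q_c(p)\coloneqq\sup\{q:\theta(p,q)=0\}$, and define $q_c^N(p)$ in the same way for percolation on the \term{slab} $\slab_N\coloneqq\Z^2\times\{-N,\ldots,N\}^{d-2}$. Here $\sup\emptyset=0$, and densities larger than $1$ are read as $1$.

\begin{thm}[Approximation on slabs]\label{thm:slab}
Let $2\le s\le d$, $p<p_c(d)$ and $\eta>0$. Then, for some $N\in\N$,
\[
q_c^N(p+\eta)<q_c(p)+\eta.
\]
\end{thm}

The proof in~\cite{lmsv}, which is the only one we know of for $s<d$, adapts the dynamic renormalization of~\cite{gm90}. It grows a cluster from seed to seed, using nine phases, three box sizes and up to $75$ sprinkling steps per renormalized site. Other proofs exist in the homogeneous case $s=d$. Martineau and Tassion~\cite{mt17} and Duminil-Copin, Kozma and Tassion~\cite{dkt} dispense with seeds, but still explore and sprinkle step by step. Diskin, Easo, Radhakrishnan, Sudakov and Tassion~\cite{derst} deduce the slab theorem from supercritical sharpness, which they prove by an exploration with seeds. Kozma and Nitzan~\cite{kn24} avoid sprinkling altogether, and so reach a stronger conclusion, by combining an exploration with a correlation inequality that has since been proved (see~\cite{br26}).

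Our proof has no exploration, and it raises the parameters only once. If the cluster of the origin in the slab is finite, then it narrowly misses a ball at every site along some coarse-grained contour. An independent configuration would join the cluster to one of these balls, except with a probability that is exponentially small in the length of the contour. Lemma~\ref{lem:sprinkling} turns this into a bound on the probability of the contour itself, and we sum over contours. That lemma is a variant of Hutchcroft's sprinkled cluster repulsion inequality~\cite{h22}. Our main observation is that it can replace the whole dynamic construction.

Besides elementary probability, we use only the following standard facts.
\begin{enumerate}[label=\textbf{(F\arabic*)},leftmargin=*]
\item\label{f:mix} \emph{Mixing.} The measure $P_{p,q}$ is invariant under translations by vectors of $H$. For any events $E$ and $E'$, we have $P_{p,q}(E\cap(E'+x))\to P_{p,q}(E)P_{p,q}(E')$ as $x\to\infty$ in $H$, as one sees by approximating with cylinder events. In particular, events invariant under these translations have probability $0$ or $1$.
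\item\label{f:harris} \emph{Harris' inequality}~\cite[Theorem~2.4]{g99}. Decreasing events are positively correlated under a product measure.
\item\label{f:decay} \emph{Subcritical decay}~\cite[Theorem~6.75]{g99}. For $p<p_c(d)$, there is $c>0$ such that $P_{p,p}(|\C(o)|\ge r)\le c^{-1}e^{-cr}$ for all $r\ge0$.
\item\label{f:contour} \emph{Contours}~\cite[Section~1.4 and Proposition~11.2]{g99}. If $Z\subset\Z^2$ is finite and contains the origin, then some dual circuit surrounding the origin crosses only edges whose inner endpoint is in $Z$ and whose outer endpoint is not. At most $r3^r$ dual circuits of length $r$ surround the origin. Consequently, $p_c(2)<1$.
\end{enumerate}

Theorem~\ref{thm:uniq} is proved in Section~\ref{sec:uniq}, using only~\ref{f:mix}. It then serves in the proof of Theorem~\ref{thm:slab}, which occupies Section~\ref{sec:slab}.

\section{Uniqueness of the infinite cluster}\label{sec:uniq}

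Call a set of vertices \term{heavy} if it has infinite intersection with $H$. We show that there is at most one heavy cluster, and then that every infinite cluster is heavy.

\subsection{Clusters seen from the sublattice}

Statements like the next one are known in much greater generality: see Gandolfi, Keane and Newman~\cite{gkn92} for long-range models, and the relative Burton--Keane theorem of Hutchcroft and Pan~\cite{hp24}. We give a direct proof, which combines the counting of~\cite{bk89} with the familiar device of a ghost field. Its first step is due to Newman and Schulman~\cite{ns81}.

\begin{lem}\label{lem:heavy}
For $1\le s\le d$ and $p,q\in[0,1]$, there is $P_{p,q}$-a.s.\ at most one heavy cluster.
\end{lem}

\begin{proof}
We may assume that some edge is open with positive probability. Then every finite subset of $H$ lies in a finite connected subgraph $Q$ that is entirely open with positive probability. (If $q=0$, then $p>0$ and $s<d$, and we connect through $H+(0,\ldots,0,1)$.) By independence, opening all the edges of such a $Q$ maps events of positive probability to events of positive probability.

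By~\ref{f:mix}, the number of heavy clusters is a.s.\ constant. It is not $2$: otherwise some $Q$ meets both heavy clusters with positive probability, and opening $Q$ leaves only one. Suppose that it is at least $3$, possibly infinite, and fix a $Q$ that meets three heavy clusters with positive probability.

Call $x\in H$ a \term{branching point} if $Q+x$ is open and deleting its vertices from its cluster leaves at least three heavy components. Deleting finitely many vertices from a heavy cluster leaves finitely many components, one of which is heavy. So opening $Q$ shows that
\[
t\coloneqq P_{p,q}(o\text{ is a branching point})>0.
\]
Fix $M\in\N$ such that the graphs $Q+x$, for $x\in MH\coloneqq\{My:y\in H\}$, are vertex-disjoint.

Now \term{mark} each vertex of $H$ with probability $h>0$, independently of everything else. Call a branching point $x$ \term{$n$-visible} if three of its heavy components each contain a marked vertex of $x+B_n$. Every heavy component a.s.\ contains a marked vertex, so the probability $t_n$ that $o$ is an $n$-visible branching point tends to $t$ as $n\to\infty$. Let $X_n$ be the set of $n$-visible branching points in $MH\cap B_n$, and $L_n$ the set of marked vertices in $B_{2n}$. We claim that
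\begin{equation}\label{eq:count}
|X_n|\le|L_n|.
\end{equation}
In the open subgraph, contract each $Q+x$, $x\in X_n$, to a single vertex $v_x$. In each component that meets the image of $L_n$, take a minimal tree containing all the vertices of that image which lie in the component. This gives a finite forest with at most $|L_n|$ leaves. The contracted graphs are open, connected and disjoint, so each $v_x$ separates three vertices of the image of $L_n$, all in its component, from one another. Hence $v_x$ has degree at least $3$ in the forest. A finite forest has at least as many leaves as vertices of degree at least $3$, which proves~\eqref{eq:count}.

Taking expectations gives $t_n|MH\cap B_n|\le h|H\cap B_{2n}|$, and letting $n\to\infty$ gives $t\le(2M)^sh$. Since $h$ is arbitrary, this contradicts $t>0$.
\end{proof}

The following consequence of mixing is used in the proofs of both theorems.

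\begin{lem}\label{lem:large}
Suppose that $\theta(p,q)>0$ and let $\eps>0$. There is $k\in\N$ such that $P_{p,q}(A\nleftrightarrow\infty)\le\eps$ for every $A\subset H$ with $|A|\ge k$.
\end{lem}

\begin{proof}
It suffices to treat $|A|=k$. Given $\delta>0$, \ref{f:mix} provides $r$ such that, for $x,y\in H$, the events $\{x\leftrightarrow\infty\}$ and $\{y\leftrightarrow\infty\}$ have covariance at most $\delta$ unless $x-y\in B_r$. The number of $x\in A$ with $x\leftrightarrow\infty$ thus has mean $k\theta(p,q)$ and variance at most $k|B_r|+\delta k^2$. By Chebyshev's inequality,
\[
P_{p,q}(A\nleftrightarrow\infty)\le\frac{|B_r|/k+\delta}{\theta(p,q)^2}.
\]
Take $\delta$ small and then $k$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniq}}

By Lemma~\ref{lem:heavy}, it suffices to show that a.s.\ every infinite cluster is heavy. If $s=d$ or $p=0$, every infinite cluster lies in $H$. If $s<d$ and $p=1$, all of $\Z^d$ is one cluster. So let $0<p<1$, fix $x\in\Z^d$ and a finite set $I\subset H$, and consider the event
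\[
E\coloneqq\{|\C(x)|=\infty,\ \C(x)\cap H=I\}.
\]
We have $P_{p,p}(E)=0$. This is clear if $\theta(p,p)=0$. Otherwise, the homogeneous model has a unique infinite cluster by the case $s=d$ of Lemma~\ref{lem:heavy}, and this cluster a.s.\ meets $H\setminus I$ by Lemma~\ref{lem:large}.

On $E$, the edges of $H$ with no endpoint in $I$ do not touch $\C(x)$. Hence $E$ is determined by the other edges of $\Z^d$, of which only finitely many have density $q$. As $0<p<1$, the law of these edges under $P_{p,q}$ is absolutely continuous with respect to their law under $P_{p,p}$. Therefore $P_{p,q}(E)=0$, and a countable union over $x$ and $I$ completes the proof. \qed

\section{Approximation on slabs}\label{sec:slab}

From now on, $2\le s\le d$. Edges outside $H$ have density $p$, so~\ref{f:decay} gives, for $p<p_c(d)$, any $q$ and any finite $\Lambda\subset\Z^d$,
\begin{equation}\label{eq:excursion}
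P_{p,q}(\Lambda\setminus H\text{ contains an open path with at least $r$ vertices})\le c^{-1}|\Lambda|e^{-cr},
\end{equation}
where $c=c(p,d)>0$. This is the only way in which the hypothesis $p<p_c(d)$ is used.

\subsection{Technical lemmas}

The first lemma says that, after sprinkling, a cluster is unlikely to miss a target to which an independent configuration would very probably join it. The idea of conditioning on each of two clusters in turn, and keeping track of the edges between them, comes from Hutchcroft~\cite[Section~2]{h22}; see also~\cite[Section~2]{derst}. In those papers the target is infinity.

\begin{lem}[Sprinkling inequality]\label{lem:sprinkling}
Let $G$ be a countable, locally finite graph and let $\gamma>0$. Let $P$ and $P'$ be the product measures under which each edge $e$ is closed with probability $a_e>0$ and $a_e^{1+\gamma}$, respectively. Fix a vertex $o$ and a finite vertex set $T$, and put $f(S)\coloneqq P(S\nleftrightarrow T)$ for each vertex set $S$. Then, for every $\delta>0$,
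\[
P'\bigl(|\C(o)|<\infty,\ \C(o)\cap T=\emptyset,\ f(\C(o))\le\delta\bigr)\le\delta^\gamma.
\]
\end{lem}

\begin{proof}
Throughout, $S$ ranges over the finite vertex sets disjoint from $T$; these have $f(S)>0$. By Markov's inequality, it suffices to prove that
\begin{equation}\label{eq:moment}
\sum_S P'(\C(o)=S)\,f(S)^{-\gamma}\le1.
\end{equation}
Each term is the limit of the corresponding terms along an exhaustion of $G$ by finite induced subgraphs. By Fatou's lemma, we may therefore assume that $G$ is finite.

For a vertex set $K$ disjoint from $S$, let $W(S,K)$ be the product of $1/a_e$ over the edges $e$ joining $S$ to $K$. If $K$ meets $S$, let $W(S,K)\coloneqq0$. For $K\supset T$, the event $\{\C(T)=K\}$ says that every vertex of $K$ is connected to $T$ in $K$ and that every edge leaving $K$ is closed. Hence $P(\C(T)=K)\,W(S,K)$ is the probability of the same event in the graph $G-S$, obtained by deleting the vertices of $S$. Summing over $K$, and writing $\mathbf{E}$ for expectation under $P$, we get
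\begin{equation}\label{eq:first}
\mathbf{E}\bigl[W(S,\C(T))\bigr]=1.
\end{equation}
Likewise, $P'(\C(o)=S)\,W(S,K)^{1+\gamma}$ is the $P'$-probability that $\C(o)=S$ in $G-K$ if $o\notin K$, and it is zero if $o\in K$. So, for every $K$,
\begin{equation}\label{eq:second}
\sum_S P'(\C(o)=S)\,W(S,K)^{1+\gamma}\le1.
\end{equation}
The variable $W(S,\C(T))$ vanishes outside the event $\{S\nleftrightarrow T\}$, which has probability $f(S)$. Thus~\eqref{eq:first} and H\"older's inequality give
\[
f(S)^{-\gamma}\le\mathbf{E}\bigl[W(S,\C(T))^{1+\gamma}\bigr].
\]
Multiply by $P'(\C(o)=S)$, sum over $S$, and apply~\eqref{eq:second} inside the expectation. This yields~\eqref{eq:moment}.
\end{proof}

The next two lemmas supply the local connections. Orthants of faces, the square-root trick and steering go back to~\cite{bgn91,gm90}. The use of uniqueness in place of seeds follows~\cite{mt17} and~\cite[Section~5]{dkt}.

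Let $\mathcal{G}$ be the finite group generated by the permutations and sign changes of the first $s$ coordinates. It preserves $P_{p,q}$ and each box $B_n$. Define
\[
F_n\coloneqq\{y\in B_n: y_1=n,\ y_2,\ldots,y_s\ge0\}.
\]

\begin{lem}\label{lem:face}
If $p<p_c(d)$ and $\theta(p,q)>0$, then
\[
\delta_n\coloneqq P_{p,q}\bigl(\{o\leftrightarrow\infty\}\setminus\{o\leftrightarrow F_n\text{ in }B_n\}\bigr)\xrightarrow[n\to\infty]{}0.
\]
\end{lem}

\begin{proof}
Fix $m$ and, for $n>m$, let $E_n\coloneqq\{B_m\leftrightarrow F_n\text{ in }B_n\}$. If $y\in\partial B_n$ lies in none of the sets $\sigma F_n$, $\sigma\in\mathcal{G}$, then $|y_i|=n$ for some $i>s$. The last $n-m$ vertices of any path from $B_m$ to such a $y$ lie outside $H$. Hence symmetry, \ref{f:harris} and~\eqref{eq:excursion} give
\[
P_{p,q}(E_n^c)^{|\mathcal{G}|}
\le P_{p,q}\Bigl(\bigcap_{\sigma\in\mathcal{G}}\sigma E_n^c\Bigr)
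\le P_{p,q}(B_m\nleftrightarrow\infty)+c^{-1}|B_n|e^{-c(n-m)}.
\]
Let $U_n$ be the event that all the vertices of $B_m$ that are connected to $\partial B_n$ are connected to one another in $B_n$. Almost surely, $U_n$ holds for all large $n$. Indeed, the finite clusters meeting $B_m$ eventually lie in $B_{n-1}$, and the remaining vertices of $B_m$ belong to a single cluster by Theorem~\ref{thm:uniq}.

On $\{o\leftrightarrow\infty\}\cap E_n\cap U_n$, we have $o\leftrightarrow F_n$ in $B_n$. It follows that
\[
\limsup_{n\to\infty}\delta_n\le P_{p,q}(B_m\nleftrightarrow\infty)^{1/|\mathcal{G}|},
\]
and the right-hand side tends to $0$ as $m\to\infty$ by Lemma~\ref{lem:large}.
\end{proof}

All remaining lengths are fixed multiples of one scale $\ell\in\N$:
\[
n\coloneqq3d\ell,\qquad R\coloneqq5d^3\ell,\qquad N\coloneqq6d^3\ell.
\]
Since $d\ge2$, we have $R+2\ell+n\le N$. To each $z\in H$ we attach a ball and a box,
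\[
D_z\coloneqq\{x\in\Z^d:\|x-z\|\le R\},\qquad \Lambda_z\coloneqq z+B_N.
\]

\begin{lem}[Finite-size criterion]\label{lem:local}
Suppose that $p<p_c(d)$ and $\theta(p,q)>0$, and let $\eps>0$. There is $k\in\N$ such that the following holds for all large $\ell$. If $z\in H$ and a set $S\subset\Z^d$ contains $k$ vertices of $H$ within distance $R+2\ell$ of $z$, then
\[
P_{p,q}(S\leftrightarrow D_z\text{ in }\Lambda_z)\ge1-\eps.
\]
\end{lem}

\begin{proof}
Take $k$ from Lemma~\ref{lem:large}, applied with $\eps/2$. We may assume that $z=o$. Let $A\subset S\cap H$ consist of $k$ vertices of norm at most $R+2\ell$.

Given $x\in A$, pick $j\le s$ with $|x_j|\ge\|x\|/d$. There is $\sigma_x\in\mathcal{G}$ such that every $y\in\sigma_xF_n$ satisfies $|y_j|=n$ and $x_iy_i\le0$ for all $i$; recall that $x_i=0$ for $i>s$. For such $y$, we have $x\cdot y\le-n|x_j|\le-3\ell\|x\|$ and $\|y\|^2\le dn^2=9d^3\ell^2$. Therefore
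\[
\|x+y\|^2\le\|x\|\,(\|x\|-6\ell)+9d^3\ell^2\le(R+2\ell)(R-4\ell)+9d^3\ell^2\le R^2.
\]
Thus $x+\sigma_xF_n\subset D_o$. Also, $x+B_n\subset\Lambda_o$.

If the required connection fails, then either $A\nleftrightarrow\infty$, or some $x\in A$ lies in an infinite cluster without being connected to $x+\sigma_xF_n$ in $x+B_n$. This has probability at most $\eps/2+k\delta_n$, which is at most $\eps$ for large $\ell$ by Lemma~\ref{lem:face}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slab}: the contour argument}

\paragraph{Choice of the parameters.}
Since $H$ contains a copy of $\Z^2$, we have $q_c(p)\le p_c(2)<1$. Fix $q<1$ with $q_c(p)<q<q_c(p)+\eta$, so that $\theta(p,q)>0$. Choose $\gamma\in(0,1]$ so small that
\[
p'\coloneqq1-(1-p)^{1+\gamma}<\min\{p+\eta,\,p_c(d)\},\qquad
q'\coloneqq1-(1-q)^{1+\gamma}<q_c(p)+\eta.
\]
Write $P\coloneqq P_{p,q}$ and $P'\coloneqq P_{p',q'}$. By monotonicity, it suffices to find $N$ such that the cluster $C$ of $o$ in $\slab_N$ is infinite with positive $P'$-probability.

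Let $\kappa\coloneqq\frac14(24d^3+1)^{-2}$, and choose $\eps>0$ so small that $3\eps^{\gamma/2}<1$ and
\begin{equation}\label{eq:eps}
\sum_{r\ge1}r3^r\bigl(3\eps^{\gamma/2}\bigr)^{\kappa r}<\theta(p,q).
\end{equation}
Let $k$ be given by Lemma~\ref{lem:local} for $p$, $q$ and $\eps$.

The \term{sites} are the points of $\ell\Z^2\times\{0\}^{d-2}$, viewed as a square lattice of mesh $\ell$. Every site $z$ lies in $H$ and satisfies $\Lambda_z\subset\slab_N$. Call $z$ \term{bad} if $\Lambda_z$ contains an open path with $\ell$ edges and fewer than $k$ vertices in $H$. Such a path has at least $\ell/k-1$ consecutive vertices outside $H$. Since $p'<p_c(d)$ and $|\Lambda_z|$ is polynomial in $\ell$, \eqref{eq:excursion} shows that $P'(z\text{ is bad})\le\eps$ for large $\ell$. Fix $\ell$ large enough for this bound and for Lemma~\ref{lem:local}. This determines $N$.

\paragraph{Finite clusters produce contours.}
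Let $E$ be the event that $C$ is finite and meets $\partial B_{2\ell}$. As $B_{2\ell}\subset\slab_N$, the cluster $C$ meets $\partial B_{2\ell}$ whenever $o\leftrightarrow\infty$ in $\Z^d$. Hence
\begin{equation}\label{eq:goal}
P'(|C|=\infty)\ge\theta(p,q)-P'(E).
\end{equation}
Given a circuit $\Gamma$ that surrounds $o$ in the dual of the lattice of sites, call the outer endpoints of the edges it crosses its \term{outer sites}. On $E$, apply~\ref{f:contour} to the finite set of sites within distance $R$ of $C$. We obtain a circuit $\Gamma$ such that
\begin{equation}\label{eq:contour}
R<\dist(z,C)\le R+\ell\quad\text{for every outer site $z$ of $\Gamma$}.
\end{equation}
Thus $E=\bigcup_\Gamma E_\Gamma$, where $E_\Gamma$ is the event that both $E$ and~\eqref{eq:contour} hold.

\paragraph{The probability of a contour.}
Fix $\Gamma$ of length $r$. It has at least $r/4$ outer sites, and the box of any site meets the boxes of at most $(24d^3+1)^2$ sites, itself included. Choosing greedily, we find a deterministic set $Y$ of $m\ge\kappa r$ outer sites whose boxes are disjoint. Let
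\[
T\coloneqq\bigcup_{z\in Y}D_z,\qquad f(S)\coloneqq P(S\nleftrightarrow T\text{ in }\slab_N).
\]
The sites of $Y$ are bad independently of one another, so the $P'$-probability that at least half of them are bad is at most $2^m\eps^{m/2}$.

Suppose now that $E_\Gamma$ occurs and that fewer than half of the sites of $Y$ are bad. By~\eqref{eq:contour}, we have $C\cap T=\emptyset$, and each $z\in Y$ is within distance $R+\ell$ of some $u\in C$. As $C$ has diameter at least $2\ell$, it contains an open path with $\ell$ edges that starts at $u$. This path stays within distance $R+2\ell$ of $z$, hence in $\Lambda_z$. Unless $z$ is bad, it has at least $k$ vertices in $H$.

The value $S$ taken by $C$ therefore satisfies the hypothesis of Lemma~\ref{lem:local} at $m/2$ or more sites of $Y$. The boxes of these sites are disjoint, so independence under $P$ gives $f(S)\le\eps^{m/2}$ for any such set $S$. Applying Lemma~\ref{lem:sprinkling} in the graph $\slab_N$, we conclude that
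\begin{align*}
P'(E_\Gamma)
&\le2^m\eps^{m/2}+P'\bigl(|C|<\infty,\ C\cap T=\emptyset,\ f(C)\le\eps^{m/2}\bigr)\\
&\le2^m\eps^{m/2}+\eps^{\gamma m/2}
\le\bigl(3\eps^{\gamma/2}\bigr)^m
\le\bigl(3\eps^{\gamma/2}\bigr)^{\kappa r}.
\end{align*}
Summing over $\Gamma$ and using~\ref{f:contour} and~\eqref{eq:eps}, we get $P'(E)<\theta(p,q)$. By~\eqref{eq:goal}, $P'(|C|=\infty)>0$. Hence $q_c^N(p+\eta)\le q'<q_c(p)+\eta$. \qed

\begin{rem}
When $s=d$, the event in~\eqref{eq:excursion} is empty and no site is bad once $\ell\ge k$, so~\ref{f:decay} is not needed. What remains is a proof of the Grimmett--Marstrand theorem from mixing, Harris' inequality and the counting of planar contours.
\end{rem}

\end{document}
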